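\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{tikz}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\bt}{\mathbf t}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\Supp}{\operatorname{Supp}}

\title[A summation formula for the canonical polynomial]
{A summation formula for the canonical polynomial of an elliptic singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\keywords{Elliptic singularities, plumbing graphs, Poincar\'e series,
canonical polynomial, elliptic sequence}
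\subjclass[2010]{Primary 32S25; Secondary 32S05, 32S50}

\begin{abstract}
L\'aszl\'o showed that the canonical polynomial of an elliptic surface singularity
with rational homology sphere link determines the elliptic sequence. He also showed
that an extension of elliptic graphs is good exactly when the two canonical
polynomials are related by an inclusion formula.

We deduce both theorems from a single identity for the coefficients of the
topological Poincar\'e series. It is proved by a short induction, in which each step
divides a power of $1-q$ by $1-q$. The argument uses only classical properties of
Artin's minimal cycle. It needs no Seiberg--Witten invariants, no surgery formula and
no analysis of non-extendable exponents.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{} Much of the geometry of a normal surface singularity is controlled by a
few distinguished cycles on a resolution. For rational germs Artin's minimal cycle
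plays this role \cite{Artin}. For the elliptic germs of Wagreich \cite{Wagreich} and
Laufer \cite{Laufer} one needs the minimal cycles of a whole flag of subgraphs. This
\emph{elliptic sequence} goes back to Laufer and Yau \cite{Yau}. N\'emethi \cite{Nell}
proved that its length is the geometric genus when the germ is Gorenstein and its link
is a rational homology sphere. We work with the version of the sequence due to Nagy and
N\'emethi \cite{NNIII,NNell}, the \emph{NN-elliptic sequence}.

\subsection{} A second invariant of a resolution graph $\Gamma$ with rational homology
sphere link is the topological Poincar\'e series $Z(\bt)$, which originates in
\cite{CDG,NPS}. Reflecting and truncating it, one obtains a Laurent polynomial
$P_0^\Gamma(\bt)$, the \emph{canonical polynomial}. Its value at $\bt=\mathbf 1$ is the
normalized canonical Seiberg--Witten invariant of the link \cite{NJEMS,LNNdual}.

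L\'aszl\'o \cite{L} connected the two invariants for elliptic germs whose minimal
resolution is good. His results fall into two groups.

First, the exponents of $P_0^\Gamma$ split into classes indexed by the elliptic
sequence, and the coefficients in each class add up to $1$
\cite[Theorem 4.1.5, Lemma 4.2.1]{L}. Hence the polynomial determines the sequence. The
sums are computed there from the surgery formula of \cite{LNNsurg} and from the theorem
of \cite{NNell} that the Seiberg--Witten invariant is the length of the sequence.

Second, let $\Gamma$ arise from an elliptic graph $\Gamma'$ by attaching trees at
end-vertices. If an exponent of $\Gamma'$ extends to $\Gamma$, then its coefficient is
the sum of the coefficients of its extensions \cite[Theorem 6.5.2]{L}. All exponents
extend if and only if a truncation of $P_0^\Gamma$ specializes to $P_0^{\Gamma'}$
\cite[Theorem 7.1.5]{L}. The proof passes through a chain of intermediate graphs. At
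each stage it generates the extensions by an algorithm and sums their coefficients by a
binomial identity. A further case analysis of computation sequences shows that the
exponents which get stuck at the next stage cancel.

\subsection{} We give a self-contained proof of both groups of results, under the same
hypotheses (Theorems \ref{thm:shape} and \ref{thm:main}). Both follow from
Proposition \ref{prop:sum}: summing the coefficients of $Z(\bt)$ in the directions
outside \emph{any} elliptic subgraph gives one coefficient of the series of that
subgraph.

The plan of enlarging the subgraph step by step and summing binomial coefficients is
L\'aszl\'o's. We change the statement that is carried through the induction, in two
ways. It has no hypothesis on end-vertices, so a step can add a single vertex. It also
concerns only cycles that already satisfy the inequalities of the Lipman cone on all of
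$\Gamma$, so nothing gets stuck later. What must be checked is that the coefficient of
the new vertex runs through an interval without gaps. This holds because the minimal
cycle of the branch behind that vertex has multiplicity one there. The device of moving
in the Lipman cone by such minimal cycles is taken from Okuma
\cite[Condition 3.4, Lemma 3.5]{Okuma}, who used it to construct monomial cycles.

As by-products we get a criterion for extendability by linear inequalities, and the
theorem of \cite{NNell} quoted above becomes a corollary.

\subsection{} Section \ref{s:prel} fixes the notation and Section \ref{s:ell} proves the
two lemmas we need on elliptic graphs. The summation formula is in Section \ref{s:sum}.
We apply it to the elliptic sequence in Section \ref{s:shape} and to extensions in
Section \ref{s:ext}, which ends with an example.

\section{Preliminaries: cycles and their weights}\label{s:prel}

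\subsection{Resolution graphs}\label{ss:graphs}
Let $\Gamma$ be the graph of a resolution which is both minimal and good, of a
singularity with rational homology sphere link. Thus $\Gamma$ is a negative definite
tree of rational curves $E_v$ with $e_v:=(E_v,E_v)\le-2$. A \emph{subgraph} $G$ is
always non-empty, full and connected, and we identify it with its set of vertices. We
write $u\sim v$ for adjacent vertices and $\delta_v^G$ for the valency of $v$ in $G$.

Put $L=\bigoplus_v\Z E_v$ and $E=\sum_vE_v$. Cycles $x=\sum_v x_vE_v$ are ordered
coefficientwise, and $x>y$ means $x\ge y$, $x\ne y$. The support of $x$ is $|x|$, and
$x^+:=\max\{x,0\}$. We regard the lattice $L(G)$ of a subgraph as a sublattice of $L$,
and set $x|_G=\sum_{v\in G}x_vE_v$.

The rational cycles $E_v^*$ are defined by $(E_v^*,E_v)=-1$ and $(E_v^*,E_u)=0$ for
$u\neq v$. All their coefficients are positive. They generate the dual lattice $L'$ as a
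group and the Lipman cone $\cS'$ as a monoid. The cycle $Z_K\in L'$ is defined by
$(Z_K,E_v)=e_v+2$. The function $\chi(x)=-(x,x-Z_K)/2$ is integral on $L$ and satisfies
\[
\chi(E_v)=1,\qquad \chi(x+y)=\chi(x)+\chi(y)-(x,y).
\]
Its restriction to $L(G)$ is the function $\chi$ of $G$. One calls $G$ \emph{elliptic}
if $\min\{\chi(x):0<x\in L(G)\}=0$.

The \emph{minimal cycle} $Z_G$ is the least $x\in L(G)$ with $x>0$ and $(x,E_v)\le0$
for all $v\in G$. We use the following classical facts: $Z_G$ exists, $|Z_G|=G$ and
$\chi(Z_G)\le1$ \cite{Artin}; if $G$ is elliptic, then $\chi(Z_G)=0$
\cite{Wagreich,Laufer}.

\subsection{Admissible cycles}\label{ss:adm}
For $x\in L$ write $Z_K-x=\sum_va_v(x)E_v^*$, that is,
\[
a_v(x)=(x-Z_K,E_v)=e_vx_v+\sum_{u\sim v}x_u-e_v-2 .
\]
Call $x$ \emph{admissible} if $a_v(x)\ge0$ for all $v$, and let $\cA=L\cap(Z_K-\cS')$
be the set of such cycles. Clearly
\begin{equation}\label{eq:mon}
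x\le y,\ \ x_v=y_v\quad\Longrightarrow\quad
a_v(y)-a_v(x)=\sum_{u\sim v}(y_u-x_u)\ge0 .
\end{equation}
Hence $\cA$ is closed under $\max$. Since $a_v(0)=-e_v-2\ge0$, we also get
\begin{equation}\label{eq:off}
x\ge0,\ \ v\notin|x|\quad\Longrightarrow\quad a_v(x)\ge0 .
\end{equation}
By the positivity of the $E^*_u$, for any vertex $v$ and integer $k$ only finitely many
$x\in\cA$ have $x_v\ge k$.

\subsection{The canonical polynomial}
The topological Poincar\'e series $Z(\bt)=\sum_{l'}z(l')\bt^{l'}$ is the expansion at
the origin of $\prod_v(1-\bt^{E_v^*})^{\delta^\Gamma_v-2}$, where
$\bt^{l'}=\prod_vt_v^{l'_v}$. Following \cite{LNNdual,L}, the canonical polynomial is
\[
P_0^\Gamma(\bt)=\sum_\ell w^\Gamma(\ell)\,\bt^\ell,\qquad w^\Gamma(\ell)=z(Z_K-E-\ell),
\]
where $\ell$ runs over the elements of $L$ with at least one non-negative coefficient.
Those with $w^\Gamma(\ell)\neq0$ are the \emph{exponents} of $\Gamma$.

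Let $c_\delta(a)$ be the coefficient of $q^a$ in the power series $(1-q)^{\delta-2}$; it
is zero for $a<0$. For $a\ge0$,
\begin{equation}\label{eq:c}
c_\delta(0)=1,\qquad c_1(a)=1,\qquad \sum_{n=0}^ac_{\delta+1}(a-n)=c_\delta(a).
\end{equation}
The last identity says that $(1-q)^{\delta-1}/(1-q)=(1-q)^{\delta-2}$. Define the
\emph{weight} of $x\in L$ on a subgraph $G$ by
\[
W_G(x)=\prod_{v\in G}c_{\delta_v^G}(a_v(x)).
\]
Then $w^\Gamma(\ell)=W_\Gamma(\ell+E)$. So the exponents of $\Gamma$ are the cycles $x-E$
with $x\not\le0$ and $W_\Gamma(x)\neq0$, and every such $x$ is admissible. For
$x\in L(G)$ and $v\in G$, the number $a_v(x)$ is the same in $G$ as in $\Gamma$.
Therefore the coefficients of $P_0^G$ are $w^G(\ell)=W_G(\ell+E|_G)$.

\section{Elliptic graphs and the NN-elliptic sequence}\label{s:ell}

From now on $\Gamma$ is elliptic. A subgraph is then elliptic as soon as it carries a
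cycle $x>0$ with $\chi(x)=0$, in particular if it contains an elliptic subgraph.

\subsection{Branches}
The next lemma is a standard use of $\chi\ge0$. Compare \cite[Lemma 3.2.7]{NNIII} and
\cite[Lemma 6.1.1]{L}, which concern the other end of the connecting edge.

\begin{lemma}\label{lem:branch}
Let $G$ be an elliptic subgraph and $T$ a connected component of $\Gamma\setminus G$. Let
$u\in T$ and $v\in G$ be the ends of the unique edge between them. Then $(Z_T)_u=1$, and
$T$ is not elliptic.
\end{lemma}

\begin{proof}
We have $0\le\chi(Z_G+Z_T)=\chi(Z_T)-(Z_G)_v(Z_T)_u$. Since $\chi(Z_T)\le1$ and both
coefficients are positive integers, $(Z_T)_u=1$ and $\chi(Z_T)=1$.
\end{proof}

\subsection{The elliptic sequence}
The content of this subsection is due to Nagy and N\'emethi, see \cite[Section 3]{NNIII}
and especially Lemma 3.3.1 there. We include a proof for completeness.

\begin{lemma}\label{lem:seq}
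There is an admissible cycle $x>0$. For any such $x$, the support $B=|x|$ is an elliptic
subgraph, $a_v(x)=0$ for $v\in B$, and $x-Z_B$ is the greatest admissible cycle $x'$ with
$0\le x'<x$.
\end{lemma}

\begin{proof}
Let $C>0$ be minimal with $\chi(C)=0$. For $v\in|C|$ we have $C\neq E_v$, so
$1\le\chi(C-E_v)=a_v(C)+1$. Together with \eqref{eq:off}, this shows that $C\in\cA$.

Let $0<x\in\cA$. From $0\le2\chi(x)=-\sum_vx_va_v(x)$ we get $a_v(x)=0$ on $B$. By the
same formula, $\chi$ vanishes on the restriction of $x$ to each component of $B$, so each
component is elliptic. By Lemma \ref{lem:branch} there is only one.

For $v\in B$ we have $(x,E_v)=e_v+2\le0$, so $x\ge Z_B$. Moreover
$a_v(x-Z_B)=-(Z_B,E_v)\ge0$ on $B$, so $x-Z_B\in\cA$ by \eqref{eq:off}. Finally, let
$x'\in\cA$ with $0\le x'<x$. Then $(x-x',E_v)=-a_v(x')\le0$ on $B$, so $x-x'\ge Z_B$.
\end{proof}

Let $K_0$ be the greatest element of $\cA$. In the usual notation $K_0=Z_K-s_{[Z_K]}$,
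where $s_{[Z_K]}$ is the least element of $\cS'\cap(Z_K+L)$. The NN-elliptic sequence is
defined by the recursion
\[
B_j=|K_j|,\qquad K_{j+1}=K_j-Z_{B_j},
\]
which stops when $K_{m+1}=0$. One also sets $B_{-1}=\Gamma$ and $C_j=Z_K-K_{j+1}$ for
$-1\le j\le m$. By Lemma \ref{lem:seq},
\begin{equation}\label{eq:chain}
\{x\in\cA:x>0\}=\{K_0>K_1>\dots>K_m\},\qquad a_v(K_j)=0\ \text{ for }v\in B_j.
\end{equation}
The last equations determine $K_j$ from its support, so
$B_0\supsetneq\dots\supsetneq B_m$.

\section{The summation formula}\label{s:sum}

\subsection{} For a subgraph $G$ and $y\in L$ put
\[
X_G(y)=\{x\in\cA\ :\ x\le y,\ \ x|_G=y|_G\}.
\]
By \S\ref{ss:adm} this set is finite and closed under $\max$. So it has a greatest element
unless it is empty.

\begin{prop}\label{prop:sum}
Let $G$ be an elliptic subgraph. If $X_G(y)$ is non-empty, with greatest element
$\hat y$, then
\[
\sum_{x\in X_G(y)}W_\Gamma(x)=W_G(\hat y).
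\]
\end{prop}

\begin{proof}
Since $X_G(y)=X_G(\hat y)$, we may assume that $y=\hat y\in\cA$. We use induction on the
number of vertices outside $G$, the case $G=\Gamma$ being trivial. Choose $T,u,v$ as in
Lemma \ref{lem:branch}. Put $a=a_v(y)$, and let $G_1$ be the elliptic subgraph
$G\cup\{u\}$. Sorting the cycles by their coefficient at $u$ gives
\[
X_G(y)=\bigsqcup_{n\ge0}X_n,\qquad X_n:=X_{G_1}(y-nE_u).
\]
If $x\in X_n$, then $0\le a_v(x)\le a-n$ by \eqref{eq:mon}. So $X_n$ is empty for $n>a$.

Let $0\le n\le a$. Subtracting $nZ_T$ from $y$ does not decrease $a_p$ for $p\in T$. It
decreases $a_v$ by exactly $n$, because $(Z_T)_u=1$, and it changes no other $a_p$. Hence
$y-nZ_T\in X_n$, and the greatest element $y_n$ of $X_n$ satisfies
\[
y-nZ_T\ \le\ y_n\ \le\ y-nE_u .
\]
The two bounds agree outside $T\setminus\{u\}$, hence on $G$ and on all its neighbours.
Therefore $a_v(y_n)=a-n$, and $a_p(y_n)=a_p(y)$ for $p\in G\setminus\{v\}$. The vertex
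$u$ has valency one in $G_1$, so it contributes the factor $c_1(a_u(y_n))=1$ to
$W_{G_1}(y_n)$. By the induction hypothesis and \eqref{eq:c},
\[
\sum_{x\in X_G(y)}W_\Gamma(x)=\sum_{n=0}^aW_{G_1}(y_n)
=\Big(\prod_{p\in G\setminus\{v\}}c_{\delta^G_p}(a_p(y))\Big)
\sum_{n=0}^ac_{\delta_v^G+1}(a-n)=W_G(y).\qedhere
\]
\end{proof}

\section{The exponents and the elliptic sequence}\label{s:shape}

\subsection{} Taking $G=B_{j+1}$ gives the first group of results of \cite{L}.

\begin{theorem}\label{thm:shape}
\emph{(a)} Every exponent $\ell$ of $\Gamma$ has a unique expression
\[
\ell=Z_K-E-C_j-\sum_{v\notin B_{j+1}}m_vE_v,\qquad -1\le j\le m-1,\quad m_v\in\Z_{\ge0}.
\]
One has $\ell_v<0$ if and only if $v\notin B_{j+1}$. Moreover, $m_v=0$ if $v$ is adjacent
to $B_{j+1}$.

\emph{(b)} Let $\Supp_j(P_0^\Gamma)$ be the set of exponents with a given index $j$. For
every $-1\le j\le m-1$,
\[
\sum_{\ell\in\Supp_j(P_0^\Gamma)}w^\Gamma(\ell)=1 .
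\]

\emph{(c)} As $\ell$ runs over the exponents, $(\ell+E)^+$ takes exactly the values
$K_0,\dots,K_m$. Thus $P_0^\Gamma$ determines $m$, the subgraphs $B_j$ and the cycles
$Z_{B_j}=C_j-C_{j-1}$ for $0\le j\le m$. This is the whole elliptic sequence apart from
its pre-term $C_{-1}=s_{[Z_K]}$.
\end{theorem}

\begin{proof}
(a) Put $x=\ell+E$. Both $x$ and $0$ are admissible and $x\not\le0$, so $0<x^+\in\cA$. By
\eqref{eq:chain}, $x^+=K_{j+1}=Z_K-C_j$ for a unique $j$. The stated expression is the
decomposition of $x$ into its positive and negative parts, and $\ell_v\geq0$ exactly when
$v\in|x^+|=B_{j+1}$. For $p\in B_{j+1}$, \eqref{eq:mon} and \eqref{eq:chain} give
$0\le a_p(x)=-\sum m_v$, summed over the neighbours $v\notin B_{j+1}$ of $p$. So these
$m_v$ vanish.

(b) The admissible cycles with positive part $K_{j+1}$ form the set
$X_{B_{j+1}}(K_{j+1})$, whose greatest element is $K_{j+1}$. By Proposition
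\ref{prop:sum} the sum equals $W_{B_{j+1}}(K_{j+1})$. By \eqref{eq:chain} each factor of
this weight is $c_\delta(0)=1$.

(c) By (b) no $\Supp_j(P_0^\Gamma)$ is empty, so all the $K_j$ occur. They give
$B_j=|K_j|$ and $Z_{B_j}=K_j-K_{j+1}$.
\end{proof}

\begin{remark}
Summing (b) over $j$ gives $P^\Gamma_0(\mathbf 1)=m+1$. Since $P^\Gamma_0(\mathbf 1)$ is
the normalized canonical Seiberg--Witten invariant \cite{NJEMS,LNNdual}, this recovers the
computation of that invariant in \cite{NNell} for the graphs considered here.
\end{remark}

\section{Extensions of elliptic graphs and the inclusion formula}\label{s:ext}

\subsection{} Let $\Gamma'\subset\Gamma$ be an elliptic subgraph and put
$E'=E|_{\Gamma'}$. By \eqref{eq:off}, an effective cycle in $L(\Gamma')$ is admissible for
$\Gamma'$ if and only if it is admissible for $\Gamma$. So \eqref{eq:chain}, applied to
both graphs, shows that the chain of $\Gamma'$ is a tail of the chain of $\Gamma$:
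\begin{equation}\label{eq:tail}
K_j^{\Gamma'}=K_{i+j}\quad(0\le j\le m-i),\qquad i:=\min\{j\ge0:B_j\subset\Gamma'\}.
\end{equation}
The number $i$ is the \emph{index} of $\Gamma'\subset\Gamma$. The following notions are
those of \cite{L}.

\begin{definition}
An \emph{extension} of an exponent $\ell'$ of $\Gamma'$ is an exponent $\ell$ of $\Gamma$
with $\ell|_{\Gamma'}=\ell'$. If one exists, $\ell'$ is \emph{extendable}. The extension
of graphs $\Gamma'\subset\Gamma$ is \emph{good} if all exponents of $\Gamma'$ are
extendable.

The truncation $\cF_iP_0^\Gamma$ is the sum of the monomials of $P_0^\Gamma$ whose
exponents are negative at every vertex outside $B_i$. Setting $t_v=1$ for
$v\notin\Gamma'$ in it gives $\cF_iP_0^\Gamma(\bt_{\Gamma'})$.
\end{definition}

By Theorem \ref{thm:shape}(a), the exponents occurring in $\cF_iP_0^\Gamma$ are the
elements of the sets $\Supp_j(P_0^\Gamma)$ with $j\ge i-1$. The next theorem contains
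Theorems 5.2.8, 6.5.2 and 7.1.5 of \cite{L}.

\begin{theorem}\label{thm:main}
Suppose that each vertex of $\Gamma'$ with a neighbour outside $\Gamma'$ has valency one
in $\Gamma'$.

\emph{(a)} If $\ell\in\Supp_j(P_0^\Gamma)$ and $j\ge i-1$, then
$\ell|_{\Gamma'}\in\Supp_{j-i}(P_0^{\Gamma'})$.

\emph{(b)} An exponent $\ell'\in\Supp_j(P_0^{\Gamma'})$ is extendable if and only if
$X_{\Gamma'}(\ell'+E')\neq\emptyset$. In that case all its extensions lie in
$\Supp_{j+i}(P_0^\Gamma)$, and
\[
\sum_{\ell\text{ extends }\ell'}w^\Gamma(\ell)=w^{\Gamma'}(\ell').
\]

\emph{(c)} The extension $\Gamma'\subset\Gamma$ is good if and only if
$\ \cF_iP_0^\Gamma(\bt_{\Gamma'})=P_0^{\Gamma'}(\bt)$.
\end{theorem}

\begin{proof}
Let $\partial$ be the set of vertices of $\Gamma'$ with a neighbour outside $\Gamma'$. For
every $x\in\cA$ we have
\begin{equation}\label{eq:res}
W_{\Gamma'}(x|_{\Gamma'})=W_{\Gamma'}(x)
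=\prod_{v\in\Gamma'\setminus\partial}c_{\delta^\Gamma_v}(a_v(x))
\qquad\text{provided that }x\le x|_{\Gamma'}.
\end{equation}
Indeed, at $v\in\Gamma'\setminus\partial$ restriction changes neither the valency nor
$a_v$. At $v\in\partial$ we have $a_v(x|_{\Gamma'})\ge a_v(x)\ge0$ by \eqref{eq:mon}, and
$\delta_v^{\Gamma'}=1$, so $v$ contributes $1$ to both weights.

(a) Put $x=\ell+E$. Its positive part $K_{j+1}=K^{\Gamma'}_{j+1-i}$ is supported in
$\Gamma'$. So $x\le x|_{\Gamma'}$, and $x|_{\Gamma'}$ has the same positive part. By
\eqref{eq:res}, $W_{\Gamma'}(x|_{\Gamma'})$ is a subproduct of $W_\Gamma(x)\ne0$, hence it
is non-zero.

(b) Put $y=\ell'+E'\in L(\Gamma')$, so that $y^+=K_{i+j+1}$ by \eqref{eq:tail}. Let $x-E$
be an extension of $\ell'$. Then $x^+$ is one of $K_0,\dots,K_m$, and it agrees with $y^+$
on $\Gamma'$. These cycles have distinct restrictions to $B_m\subset\Gamma'$, since each
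difference $K_r-K_{r+1}=Z_{B_r}$ is positive there. Hence $x^+=y^+$. This shows that
$x-E\in\Supp_{j+i}(P_0^\Gamma)$ and $x\in X_{\Gamma'}(y)$. Conversely, every
$x\in X_{\Gamma'}(y)$ with $W_\Gamma(x)\neq0$ gives an extension $x-E$.

If $X_{\Gamma'}(y)\ne\emptyset$, then Proposition \ref{prop:sum} and \eqref{eq:res} give
\[
\sum_{\ell\text{ extends }\ell'}w^\Gamma(\ell)=\sum_{x\in X_{\Gamma'}(y)}W_\Gamma(x)
=W_{\Gamma'}(\hat y)=W_{\Gamma'}(y)=w^{\Gamma'}(\ell').
\]
The right-hand side is not zero, so an extension exists.

(c) By (a) and (b), the exponents occurring in $\cF_iP_0^\Gamma$ are exactly the
extensions of the exponents of $\Gamma'$, and
\[
\cF_iP_0^\Gamma(\bt_{\Gamma'})=\sum_{\ell'\text{ extendable}}w^{\Gamma'}(\ell')\,\bt^{\ell'}.
\]
This equals $P_0^{\Gamma'}(\bt)$ if and only if no exponent of $\Gamma'$ is missing from
the sum.
\end{proof}

\subsection{An example}
Let $\Gamma$ be the following graph, in which the unmarked decorations are $-2$. Let
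$\Gamma'$ be obtained by deleting $E_{11}$.
\begin{center}
\begin{tikzpicture}[scale=1.1]
\draw (0,0)--(7,0) (1,0)--(1,-0.8) (2,0)--(2,-0.8) (5,0)--(5,-0.8);
\foreach \p/\n in {0/1,1/2,2/4,3/6,4/7,5/8,6/10,7/11}
  {\fill (\p,0) circle (0.06); \node[above] at (\p,0.05) {\small $E_{\n}$};}
\foreach \p/\n in {1/3,2/5,5/9}
  {\fill (\p,-0.8) circle (0.06); \node[right] at (\p,-0.8) {\small $E_{\n}$};}
\node[below] at (3,-0.05) {\small $-4$};
\node[below] at (4,-0.05) {\small $-3$};
\end{tikzpicture}
\end{center}
Here $Z_\Gamma=(1,2,1,2,1,1,1,2,1,2,1)$ has $\chi=0$, and both graphs are elliptic with
$K_m=(1,2,1,2,1,1,0,\dots,0)$. Consider the exponents of $\Gamma'$ of the form
$K_m-E'-\sum_{v=7}^{10}m_vE_v$.

Theorem \ref{thm:shape}(a) gives $m_7=0$. The vertex $E_7$ has valency two, so
$a_7=2-m_8$ must vanish. The remaining conditions are $m_9,m_{10}\ge1$ and
$a_8=4-m_9-m_{10}\in\{0,1\}$. Thus $(m_9,m_{10})$ is one of $(3,1)$, $(2,2)$, $(1,3)$ with
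coefficient $1$, or one of $(2,1)$, $(1,2)$ with coefficient $-1$.

By Theorem \ref{thm:main}(b), such an exponent extends to $\Gamma$ exactly when some
integer $m_{11}\ge0$ satisfies
\[
a_{10}=2m_{10}-2-m_{11}\ge0\qquad\text{and}\qquad a_{11}=2m_{11}-m_{10}\ge0 .
\]
This happens if and only if $m_{10}\ge2$, so $\Gamma'\subset\Gamma$ is not good. The
coefficients of the three extendable exponents still add up to $1$, as Theorem
\ref{thm:shape}(b) requires. The other two never occur in the induction of Proposition
\ref{prop:sum} for $\Gamma$, because no admissible cycle of $\Gamma$ lies over them.

\end{document}
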